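# The Basak–Casali bounds by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Casali proved that a closed connected PL 4-manifold whose fundamental group has rank $m$ has gem-complexity at least $3\chi+10m-6$ and regular genus at least $2\chi+5m-4$. We give a short self-contained proof. Apart from a classical lemma on fundamental groups, which we also prove, it consists of adding up instances of the inequality $\chi\le 2$ for connected closed surfaces. The manifold hypothesis is never used, so the bounds hold for every connected 5-coloured graph.

## 1. Introduction

Write $k(M)$ for the gem-complexity and $\mathcal G(M)$ for the regular genus of a PL manifold $M$. Both are defined in Section 2. The *rank* of a group is its least number of generators.

**Theorem 1** (Basak–Casali [2, Theorem 1]). *Let $M$ be a closed connected PL 4-manifold, orientable or not, and let $m$ be the rank of $\pi_1(M)$. Then*
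$$k(M)\ge 3\chi(M)+10m-6,\qquad \mathcal G(M)\ge 2\chi(M)+5m-4 .$$

### Previous proofs

In [2], the first bound follows from the Dehn–Sommerville equations and Gagliardi's description of $\pi_1$ [7]. Most of the work lies in the second bound, which has been approached in three ways.

* **Matrix inversion.** Basak and Casali [2] solve ten linear equations by inverting a $10\times10$ matrix, and then estimate sums of entries of the inverse. Basak [1] refines this to an exact formula for the genus by tabulating the twelve cyclic orders of the colours.

* **Comparison of two genera.** Casali, Cristofori and Gagliardi [4, §3] avoid the matrix and also allow connected boundary. They introduce the genus for a second cyclic order and quote formulas of Casali and Grasselli [5, §4] for the sum and the difference of the two genera. Combining these with a Dehn–Sommerville relation, they eliminate the second genus and the order of the graph.

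* **Flag Dehn–Sommerville relations.** For balanced triangulations, Basak and Sarkar [3, §3.1] obtain the exact formula by a short computation from two quoted results: Swartz's flag Dehn–Sommerville relations [12] and the ordinary Dehn–Sommerville equations.

All three work with exact identities that depend on the links of edges being spheres.

### What is new

We sum one elementary inequality over all ten triples of colours, which gives the first bound. We then add the five cyclically consecutive triples once more, which gives the second. With this weighting, every unwanted term is absorbed into the Euler characteristic of $M$ or that of the embedding surface. There is no linear system to solve, no second genus, and no Dehn–Sommerville theorem to quote.

The ingredients are known. Lemma 3 is the inequality form of a standard identity [6]. Lemma 4 is due to Gagliardi [7] for crystallizations; see Klee [10] for balanced complexes and posets. The equality case of our sum (3) is a Dehn–Sommerville relation (compare [9, Lemma 8.1]), and that of (4) is an intermediate step in [5, §4]. The new observation is that **adding (3) and (4) already gives the genus bound**.

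Because we only add, inequalities suffice and nothing needs to be known about links. The same proof therefore gives the following extension to pseudomanifolds, which to my knowledge is new in this generality.

**Theorem 2.** *Let $\Gamma$ be any connected 5-coloured graph with $2p$ vertices. Suppose its associated complex has $f_0$ vertices, Euler characteristic $\chi$, and fundamental group of rank $m$. Then, for every cyclic order $\varepsilon$ of the colours,*
$$p-1\ge 3\chi+10m-6+(f_0-5),\qquad \rho_\varepsilon(\Gamma)\ge 2\chi+5m-4 .$$

## 2. Definitions

This section recalls the standard set-up [6, 8].

A *5-coloured graph* $\Gamma$ is a finite loopless multigraph whose edges are coloured $0,\dots,4$ so that each vertex meets exactly one edge of each colour. We assume that $\Gamma$ is connected. It has $2p$ vertices and $5p$ edges for some $p$. For a set $B$ of colours, $\Gamma_B$ is the spanning subgraph formed by the edges with colours in $B$, and $g_B$ is its number of components. In particular, $g_{ab}$ counts the cycles coloured alternately $a$ and $b$.

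**The complex.** Take one 4-simplex for each vertex of $\Gamma$ and label its vertices $0,\dots,4$. For each edge of colour $c$, glue the two corresponding simplices along their tetrahedra opposite to $c$, preserving labels. Call the resulting complex $K$. Each 4-simplex is embedded in $K$.

By construction, two 4-simplices share their face with label set $I$ exactly when the corresponding vertices of $\Gamma$ are joined by a path using no colour of $I$. So the numbers $f_i$ of $i$-dimensional faces of $K$ satisfy
$$f_1=\sum_{a<b<c}g_{abc},\qquad f_2=\sum_{a<b}g_{ab},\qquad f_3=5p,\qquad f_4=2p .$$
Writing $\chi=\chi(K)$, we get
$$\chi-f_0=f_2-f_1-3p. \tag{1}$$

**The genus.** Let $\varepsilon=(\varepsilon_0,\dots,\varepsilon_4)$ be a cyclic order of the colours. For each $i\in\mathbb Z_5$, attach a disc to $\Gamma$ along every cycle coloured $\varepsilon_i,\varepsilon_{i+1}$. This gives the closed surface of the *regular embedding* of $\Gamma$ for $\varepsilon$. Its genus, or half its genus if it is non-orientable, is denoted by $\rho_\varepsilon=\rho_\varepsilon(\Gamma)$. Thus
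$$2-2\rho_\varepsilon=s-3p,\qquad\text{where } s=\sum_{i\in\mathbb Z_5}g_{\varepsilon_i\varepsilon_{i+1}}. \tag{2}$$

**The invariants.** The graph $\Gamma$ is a *crystallization* of $M$ if $K$ is PL homeomorphic to $M$ and $f_0=5$. Every closed connected PL 4-manifold has one [11]. The *gem-complexity* $k(M)$ is the minimum of $p-1$ over all crystallizations of $M$. The *regular genus* $\mathcal G(M)$ is the minimum of $\rho_\varepsilon$ over all crystallizations of $M$ and all $\varepsilon$.

## 3. The proof

**Lemma 3.** *For any three distinct colours $a,b,c$,*
$$g_{ab}+g_{bc}+g_{ac}-p\le 2g_{abc}.$$

*Proof.* Attach a disc along every two-coloured cycle of $\Gamma_{abc}$. The result is a closed surface with $2p$ vertices, $3p$ edges and $g_{ab}+g_{bc}+g_{ac}$ faces. It has $g_{abc}$ components, each of Euler characteristic at most $2$. ∎

For distinct labels $i,j$, let $K_{ij}$ be the graph formed by the vertices of $K$ labelled $i$ or $j$ and the edges between them.

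**Lemma 4.** *The graph $K_{ij}$ is connected, and $\pi_1(K_{ij})\to\pi_1(K)$ is onto.*

*Proof.* It suffices to deform any edge path of $K$ with ends in $K_{ij}$ into $K_{ij}$, keeping its ends fixed.

By construction, any two 4-simplices containing a given vertex are linked by a chain of gluings along tetrahedra containing that vertex. So, after inserting constant paths, we can write the path as $\alpha_1\cdots\alpha_n$, where each $\alpha_r$ lies in a 4-simplex $\sigma_r$, and the junction of $\alpha_r$ and $\alpha_{r+1}$ lies in a tetrahedron common to $\sigma_r$ and $\sigma_{r+1}$.

A tetrahedron misses only one label, so it has a vertex labelled $i$ or $j$. Drag each junction within its tetrahedron to such a vertex. Now both ends of $\alpha_r$ lie on the $ij$-edge of $\sigma_r$. Since $\sigma_r$ is convex, $\alpha_r$ can be deformed into that edge. ∎

**Proof of Theorem 1.** Take a crystallization $\Gamma$ of $M$ and a cyclic order $\varepsilon$. Place the colours at the corners of a pentagon in the order $\varepsilon$. Five of the ten triples of colours consist of consecutive corners. Let $N$ be the sum of $g_{abc}$ over the other five.

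Sum Lemma 3 over all ten triples. Each pair of colours lies in three triples, so
$$3f_2-10p\le 2f_1. \tag{3}$$
Now sum it over the five consecutive triples. Each side of the pentagon lies in two of them and each diagonal in one, so
$$f_2+s-5p\le 2(f_1-N). \tag{4}$$
Inequality (3), and the sum of (3) and (4), can be written as
$$3(f_2-f_1-3p)+f_1\le p,\qquad 4(f_2-f_1-3p)+(s-3p)+2N\le 0 .$$
The brackets are the right-hand sides of (1) and (2). Hence
$$p\ge 3(\chi-f_0)+f_1,\qquad \rho_\varepsilon\ge 2(\chi-f_0)+1+N. \tag{5}$$

Since $f_0=5$, the graph $K_{ij}$ has two vertices and $g_{abc}$ edges, where $a,b,c$ are the three colours other than $i,j$. Its fundamental group is free of rank $g_{abc}-1$, so Lemma 4 gives $g_{abc}\ge m+1$. Therefore $f_1\ge 10(m+1)$ and $N\ge5(m+1)$, and (5) yields
$$p-1\ge 3\chi+10m-6,\qquad \rho_\varepsilon\ge 2\chi+5m-4 .$$
As $\Gamma$ and $\varepsilon$ were arbitrary, the theorem follows. ∎

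## 4. Two by-products

**Proof of Theorem 2.** The derivation of (5) applies to every connected 5-coloured graph. By Lemma 4, each graph $K_{ij}$ satisfies
$$\#\text{edges}\ \ge\ \#\text{vertices}+m-1 .$$
Sum this over all ten pairs $\{i,j\}$. Each label occurs in four pairs, so
$$f_1\ge 4f_0+10(m-1).$$
Next sum it over the five diagonals of the pentagon. These are the complements of the non-consecutive triples, and each label occurs in two of them, so
$$N\ge 2f_0+5(m-1).$$
Substituting these two estimates into (5) proves the theorem. ∎

**The equality cases.** If $K$ is a PL manifold, the components of the surface in Lemma 3 are homeomorphic to links of edges of $K$, and so are 2-spheres [6]. Lemma 3 is then an equality, and so are (3), (4) and (5). For a crystallization, this recovers the exact formulas of [1, 2]:
$$p-1=3\chi+10m-6+\sum_{\text{all triples}}(g_{abc}-m-1),$$
$$\rho_\varepsilon=2\chi+5m-4+\sum_{\text{non-consecutive triples}}(g_{abc}-m-1).$$
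Every summand is non-negative. So a crystallization attains the first bound exactly when all ten numbers $g_{abc}$ equal $m+1$, that is, when it is *semi-simple* [2]. It attains the second exactly when, for some $\varepsilon$, the five non-consecutive ones equal $m+1$, that is, when it is *weak semi-simple* up to renaming the colours [1]. In particular, both bounds are equalities for manifolds admitting a semi-simple crystallization, as shown in [2, Theorem 2].
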